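# On Mukai's conjecture and hyperbolic automorphism groups of K3 surfaces of large Picard number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We exhibit complex projective K3 surfaces of Picard numbers 18 and 19 for which the virtual cohomological dimension of the automorphism group exceeds the Mordell–Weil rank of every genus one fibration. Hence Mukai's conjecture cannot be repaired by excluding small Picard numbers. In Picard number 18 the automorphism group is hyperbolic but not virtually free, and we determine it up to finite groups. The proofs rest on a parity property of the Coxeter diagram of $II_{1,25}$.

## 1. Introduction

The Torelli theorem [PS71] makes the automorphism group of a K3 surface, up to finite groups, the symmetry group of a hyperbolic polyhedron. Kikuta [Ki24] and Takatsu [Ta24] proved that this Kleinian group is geometrically finite. Its cusp groups are virtually the Mordell–Weil groups of genus one fibrations. This paper asks whether the cusp groups account for the dimension of the whole group.

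All K3 surfaces are complex and projective. Root lattices are negative definite, $U$ is the even unimodular lattice of signature $(1,1)$, and $[n]$ is generated by a vector of square $n$. For a K3 surface $S$, we write $\rho(S)$ for the rank of $\mathrm{NS}(S)$ and $\mathrm{Aut}(S)^*$ for the image of $\mathrm{Aut}(S)$ in $\mathrm O(\mathrm{NS}(S))$. Following Fujiwara, Oguiso and Yu [FOY25], we write $mr(S)$ for the largest Mordell–Weil rank of a genus one fibration on $S$.

The *virtual cohomological dimension* $\mathrm{vcd}(\mathrm{Aut}(S))$ is the cohomological dimension of any torsion-free subgroup of finite index. It is clearly at least $mr(S)$.

**Conjecture 1.1** (Mukai; see [Ta24, Conjecture 1]). *If $S$ has a genus one fibration, then $\mathrm{vcd}(\mathrm{Aut}(S))=mr(S)$.*

It is observed in [FOY25, Remark 1.5 (4)] that the conjecture needs a modification, because Nikulin [Ni81] found surfaces with $\rho(S)=5$, $mr(S)=0$ and infinite automorphism group. Nikulin also proved that this cannot happen when $\rho(S)\ge6$. The natural modification is therefore to assume $\rho(S)\ge 6$, and under this assumption the conjecture is true for $mr(S)=0$.

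The next case, $mr(S)=1$, is that of hyperbolic groups. By [FOY25, Theorem 1.8], exactly 166 Néron–Severi lattices of rank at least 6 give non-elementary hyperbolic automorphism groups. Conjecture 1.1 predicts that all these groups are virtually free. Question 1.9 (2), (3) of [FOY25] asks which of them are, and asks for a description of those that are not.

Consider the lattices
$$L_{18}:=U\oplus A_1\oplus D_7\oplus E_8,\qquad L_{19}:=U\oplus E_8^{\oplus2}\oplus[-14].$$
Both embed primitively in $U^{\oplus3}\oplus E_8^{\oplus2}$, so both are Néron–Severi lattices of K3 surfaces. The first is No. 142 in [FOY25, Table 1].

Our first main result disproves the modified conjecture.

**Theorem 1.2.** *Let $S$ be a K3 surface.*

1. *If $\mathrm{NS}(S)\simeq L_{18}$, then $mr(S)=1$ and $\mathrm{vcd}(\mathrm{Aut}(S))=2$.*
2. *If $\mathrm{NS}(S)\simeq L_{19}$, then $mr(S)=2$ and $\mathrm{vcd}(\mathrm{Aut}(S))=3$.*

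Our second main result identifies the group in case (1).

**Theorem 1.3.** *Let $\mathrm{NS}(S)\simeq L_{18}$. Then $\mathrm{Aut}(S)^*$ has a subgroup of finite index with presentation*
$$G=\big\langle a,b,c,s_1,s_2,s_3,t_1,\dots,t_{12}\ \big|\ s_i^2,\ t_j^2,\ [s_1,ab],\ [s_2,bc],\ [s_3,ca]\big\rangle .$$
*The group $G$ has a subgroup of index two isomorphic to $\pi_1(B)*F_{12}$. Here $B$ is the closed non-orientable surface of Euler characteristic $-4$, and $F_{12}$ is free of rank $12$.*

**Corollary 1.4.** *The largest Picard number of a K3 surface whose automorphism group is hyperbolic and not virtually free is $18$.*

The extra dimension in Theorem 1.2 comes from the following combinatorial fact. Let $\Delta$ be the Coxeter diagram of the even unimodular lattice $II_{1,25}$, that is, the set of Leech roots. For $J\subset\Delta$, let $Y(J)$ be the subdiagram of all roots in $\Delta$ orthogonal to $J$. Subdiagrams are always full.

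**Theorem 1.5.** *Let $J\subset\Delta$ be of type $D_7$ or $A_7$. Then $Y(J)$ has finitely many subdiagrams of type $\tilde A_{15}$, and every subdiagram of type $A_2$ lies in an even number of them.*

Section 2 collects facts on lattices. Section 3 constructs a contractible complex on which a finite index subgroup of $\mathrm{Aut}(S)$ acts properly and cocompactly. We prove Theorem 1.5 in Section 4. In Section 5 we use it to write down a top-dimensional cycle modulo 2, which gives Theorem 1.2. Theorem 1.3 and Corollary 1.4 are proved in Section 6. No computer calculation is used.

**Remark 1.6.**

1. The method of cutting the ample cone by Conway chambers is due to Borcherds [Bo87, Bo98] and was developed by Kondō [Ko98] and Shimada [Sh15]. Proposition 3.1 is a version of the classifying space and upper bound in [Bo98]. The new point here is the lower bound.
2. The polyhedron with 37 facets in Section 6 is that of Vinberg and Kaplinskaja [VK78]. We rederive what we need of it. The passage from this polyhedron to $G$ follows Brink's description of reflection centralizers [Br96].

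We do not settle the following two points. In particular, Question 1.9 (2) of [FOY25] is answered only in part.

**Question 1.7.**

1. Does Conjecture 1.1 hold when $\rho(S)=20$?
2. Is $L_{18}$ the only one of the 166 lattices whose group is not virtually free?

## 2. Some basic properties of lattices and Conway chambers

A *root* is a vector of square $-2$. For an even hyperbolic lattice $L$, we fix a positive cone. We denote by $\mathbb H(L)$ the associated hyperbolic space, by $\mathrm O^+(L)$ the group of isometries preserving the cone, and by $W(L)$ the Weyl group. For an open Weyl chamber $P\subset\mathbb H(L)$, let $\mathrm{Aut}(P)$ be its stabilizer in $\mathrm O^+(L)$.

The next statement combines the Torelli theorem and the Shioda–Tate formula; see [PS71] and [FOY25, Section 2].

**Theorem 2.1.** *Let $S$ be a K3 surface, $L=\mathrm{NS}(S)$, and $P$ the ample chamber.*

1. *The map $\mathrm{Aut}(S)\to\mathrm{Aut}(P)$ has finite kernel. Its image contains every element acting as $\pm1$ on $L^*/L$. The group of elements acting trivially on $L^*/L$ lifts to a finite index subgroup of $\mathrm{Aut}(S)$.*
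2. *$mr(S)$ is the maximum, over primitive isotropic $f\in L$, of the corank of the root sublattice of $f^\perp/\mathbb Zf$.*

Let $X$ be a root lattice and $R\subset X$ a sublattice generated by roots. Put
$$\ell(X,R):=\operatorname{rank}X-\operatorname{rank}R-\operatorname{rank}\langle \text{roots of } X \text{ orthogonal to } R\rangle .$$
Each irreducible component of $R$ lies in one component of $X$, and $\ell$ is additive over the components of $X$.

**Lemma 2.2.** *Let $(R_0,d)$ be $(D_7,1)$ or $(A_6,2)$, and let $X$ be irreducible. For any embeddings into $X$, the following hold.*

1. *$\ell(X,A_1)\le1$, with equality exactly when $X=A_n$, $n\ge2$.*
2. *$\ell(X,R_0)\le d$, with equality exactly when $X=D_8$, or $R_0=D_7$ and $X=E_8$. In these cases no root of $X$ is orthogonal to $R_0$. Moreover, $\ell(D_9,R_0)=d-1$.*
3. *$\ell(X,R_0\oplus A_1)\le d$.*

*Proof.* In $A_n$, the roots orthogonal to $A_1$, $A_6$ and $A_6\oplus A_1$ form systems $A_{n-2}$, $A_{n-7}$ and $A_{n-9}$, where $A_k$ is empty for $k\le0$. The lattice $D_7$ does not embed in $A_n$.

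In $D_n$, the roots orthogonal to $A_1$ form $A_1\oplus D_{n-2}$. The lattice $R_0$ involves exactly seven of the standard coordinates. So the roots orthogonal to $R_0$ form $D_{n-7}$, and those orthogonal to $R_0\oplus A_1$ form $A_1\oplus D_{n-9}$. The system $D_k$ has rank $k$, except that $D_1$ is empty. The three values of $\ell$ are therefore
$$0,\qquad d-1+\delta_{n,8},\qquad d-1+\delta_{n,10}.$$

In $E_6,E_7,E_8$, the roots orthogonal to $A_1$ form $A_5,D_6,E_7$. The complement of $D_7$ in $E_8$ is $[-4]$. The complement of $A_6$ in $E_8$ is the even binary lattice of determinant $7$, which has a root. The remaining cases follow by comparing ranks. ∎

From now on $M:=II_{1,25}$. The mirrors of the roots divide $\mathbb H(M)$ into relatively open *faces*. Those of full dimension are the *Conway chambers*.

Let $D$ be a Conway chamber and $\Delta$ its set of simple roots. A subset $J\subset\Delta$ is *spherical* if it is an $ADE$ diagram. The faces in $\overline D$ are the sets
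$$F_J=\{x\mid (x,r)=0\text{ for }r\in J,\ (x,r)>0\text{ for }r\in\Delta\setminus J\}$$
with $J$ spherical. The roots orthogonal to $F_J$ form the root system with basis $J$. Its Weyl group is transitive on the Conway chambers whose closures contain $F_J$.

**Theorem 2.3** (Conway; [CS99, Chapter 27]). *There is a primitive isotropic vector $w$, the Weyl vector of $D$, such that $\Delta$ is the set of roots $r$ with $(r,w)=1$. These roots are indexed by the points of the Leech lattice, with $(r_u,r_v)=\frac12|u-v|^2-2$. Translations of the Leech lattice are induced by isometries of $M$ preserving $D$.*

We also use the standard description of the cusps of $D$ [CS99, Chapters 23–28]. Let $C\subset\Delta$ be a connected extended Dynkin diagram with null root $f$. Then $f$ is primitive and $N=f^\perp/\mathbb Zf$ is a Niemeier lattice. Its root sublattice $N_{rt}$ has rank 24, and
$$\Delta_f:=\{r\in\Delta\mid (r,f)=0\}$$
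is the extended Dynkin diagram of $N_{rt}$. Every component of $\Delta_f$ has null root $f$.

A *section* of $f$ is a root $s\in\Delta$ with $(s,f)=1$. It is joined to exactly one node in each component of $\Delta_f$, and that node has multiplicity one.

**Lemma 2.4.** *Sections exist. The choice of one labels the nodes of multiplicity one in each component $\tilde X$ of $\Delta_f$ by $X^*/X$. It labels the sections by the glue code $N/N_{rt}\subset\bigoplus X^*/X$. The section $s_\gamma$ is joined to the nodes labelled by the coordinates of $\gamma$, and*
$$(s_\gamma,s_{\gamma'})=\tfrac12\mu(\gamma-\gamma')-2,$$
*where $\mu$ is the least value of $|v|^2:=-(v,v)$ in a class.*

*Proof.* Since $M$ is even and unimodular, some root $s$ has $(s,f)=1$. Any such root is positive. Hence $s=s'+\theta$, where $s'$ is a section and $\theta$ is a non-negative combination of $\Delta_f$. In particular, sections exist.

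Suppose that $s$ is non-negative on $\Delta_f$. From $(s-\theta)^2=-2$ we get $0\ge\theta^2=2(s,\theta)\ge0$. So $\theta$ is a multiple of $f$ orthogonal to $s$, and $\theta=0$. Thus the sections are exactly the roots with $(s,f)=1$ that are non-negative on $\Delta_f$.

Fix a section $s_0$ and identify $N$ with $\langle f,s_0\rangle^\perp$. The roots with $(s,f)=1$ are
$$s_v=s_0+v+\tfrac12|v|^2f\qquad(v\in N),$$
and $(s_u,s_v)=\frac12|u-v|^2-2$. The root $s_v$ is non-negative on $\Delta_f$ exactly when each component of $v$ is zero or the dual basis vector of a node of multiplicity one. These vectors represent each class of $X^*/X$ once, and are shortest in their classes. This gives the labelling. Taking $s_u$ in place of $s_0$ shows that $u-v$ is shortest in its class whenever $s_u$ and $s_v$ are sections. ∎

Changing the chosen section translates all labels by a codeword. We need three glue codes [CS99, Table 16.1].

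| $N_{rt}$ | Ambient group | Generators | Order |
|---|---|---|---|
| $A_{15}D_9$ | $\mathbb Z/16\times\mathbb Z/4$ | $(2,1)$ | 8 |
| $A_8^3$ | $(\mathbb Z/9)^3$ | $(1,1,4),(1,4,1),(4,1,1)$ | 27 |
| $A_{11}D_7E_6$ | $\mathbb Z/12\times\mathbb Z/4\times\mathbb Z/3$ | $(1,1,1)$ | 12 |

These are the only Niemeier root systems with a component $A_{15}$, $A_8$ and $A_{11}$, respectively.

The nodes of $\tilde A_n$ are labelled in cyclic order, and $\mu(i)=i(n+1-i)/(n+1)$ for $0\le i\le n$. The diagram $\tilde D_9$ is a path of six inner nodes, with tips $\tau_0,\tau_2$ at one end and $\tau_1,\tau_3$ at the other. For $D_9$ we have $\mu(2)=1$ and $\mu(1)=\mu(3)=9/4$.

## 3. A contractible complex

Let $R\ne0$ be a primitive negative definite sublattice of $M$ generated by roots. Put $L=R^\perp$, and let $P\subset\mathbb H(L)$ be an open Weyl chamber of $L$. Since $\mathbb H(L)$ is an intersection of mirrors, both $\mathbb H(L)$ and $P$ are unions of faces.

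For a face $F\subset\mathbb H(L)$, let $K_F\supset R$ be the lattice generated by the roots orthogonal to $F$. Then $F$ lies in an open Weyl chamber of $L$ if and only if no root of $K_F$ is orthogonal to $R$. In that case
$$\operatorname{codim}_{\mathbb H(L)}F=\operatorname{rank}K_F-\operatorname{rank}R=\ell(K_F,R).\tag{3.1}$$

Put
$$\Gamma:=\{g\in \mathrm O^+(M)\mid g|_R=\mathrm{id},\ gP=P\}.$$
Since $M$ is unimodular, restriction identifies $\Gamma$ with the subgroup of $\mathrm{Aut}(P)$ acting trivially on $L^*/L$. If $\mathrm{NS}(S)\simeq L$, we may choose the isomorphism so that $P$ is the ample chamber. Then $\Gamma$ is a finite index subgroup of $\mathrm{Aut}(S)$ by Theorem 2.1.

**Proposition 3.1** (cf. [Bo98]). *There is a contractible regular CW complex $\Sigma$ with one $k$-cell $\sigma_F$ for each face $F\subset P$ of codimension $k$. We have $\sigma_{F'}\subset\overline{\sigma_F}$ if and only if $F\subset\overline{F'}$. The group $\Gamma$ acts on $\Sigma$ with finite cell stabilizers and finitely many orbits of cells.*

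*Proof.* Let $\Sigma$ be the dual complex of the locally finite hyperplane arrangement induced on the open convex set $P$. The closed cell $\overline{\sigma_F}$ is the zonotope of the finite arrangement of hyperplanes through $F$.

For $F\subset P$, the union of the faces of $\mathbb H(L)$ whose closures contain $F$ is an open convex subset of $P$. These sets are the preimages of the basic open sets under the natural map from $P$ to its poset of faces. By McCord's theorem [Mc66], $P$ is weakly equivalent to the order complex of this poset. The order complex is the barycentric subdivision of $\Sigma$, so $\Sigma$ is contractible.

A face $F\subset P$ lies in the closures of finitely many Conway chambers, and of at least two because $R\neq0$. Their Weyl vectors are distinct, so their sum has positive square. The stabilizer of $F$ fixes this sum and is therefore finite.

By Theorem 2.3, a spherical subset of $\Delta$ has diameter at most $\sqrt6$ in the Leech lattice. Up to translation there are finitely many such subsets. Hence $\mathrm O^+(M)$ has finitely many orbits on the pairs $(F,\iota)$, where $F$ is a face of $\mathbb H(M)$ and $\iota:R\to K_F$ is an isometric embedding.

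Suppose that $g\in\mathrm O^+(M)$ carries $(F,\text{inclusion})$ to $(F',\text{inclusion})$, with $F,F'\subset P$. Then $g|_R=\mathrm{id}$ and the Weyl chamber $gP$ meets $P$. So $g\in\Gamma$, and $\Gamma$ has finitely many orbits of cells. ∎

**Corollary 3.2.** *Let $k=\dim\Sigma$. Then $\mathrm{vcd}(\Gamma)\le k$. Equality holds if there is a non-zero $\Gamma$-invariant function $z$, from the faces of codimension $k$ in $P$ to $\mathbb F_2$, such that*
$$\sum_{F\subset\overline{F'}}z(F)=0\quad\text{for every face }F'\subset P\text{ of codimension }k-1.\tag{3.2}$$

*Proof.* Let $\Gamma_0\subset\Gamma$ be torsion-free of finite index. Then $\Sigma/\Gamma_0$ is a finite $K(\Gamma_0,1)$ of dimension $k$. The function $z$ defines a non-zero cellular $k$-cycle on it. There are no $(k+1)$-cells, so $H_k(\Gamma_0,\mathbb F_2)\ne0$. ∎

## 4. Proof of Theorem 1.5

If $Y(J)$ contains no $\tilde A_{15}$, there is nothing to prove. Otherwise we determine $Y(J)$ completely. The following criterion tells us when all its nodes have been found.

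**Lemma 4.1.** *Let $J$ be spherical, and let $Y'\subset Y(J)$ be a finite set spanning $J^\perp\otimes\mathbb Q$. Suppose that $h=\sum_{y\in Y'}h_y\,y$ satisfies $(h,y)=1$ and $h_y>1$ for all $y\in Y'$. Then $h$ is the orthogonal projection of $w$ to $J^\perp\otimes\mathbb Q$, and $Y'=Y(J)$.*

*Proof.* The vectors $h$ and $w$ have the same products with the spanning set $Y'$. This gives the first assertion. A root $r\in Y(J)\setminus Y'$ would satisfy $1=(r,w)=\sum h_y(r,y)$, with all $(r,y)\in\mathbb Z_{\ge0}$. This is impossible. ∎

Let $C=\{c_i\mid i\in\mathbb Z/16\}\subset Y(J)$ be of type $\tilde A_{15}$, with null root $f$. Then $\Delta_f=C\sqcup\tilde D_9$ and $J\subset\tilde D_9$. By Lemma 2.4 there are eight sections $s_k$, $k\in\mathbb Z/8$, and $s_k$ is joined to $c_{2k}$ and to $\tau_{k\bmod4}$. For $k=\pm1,\pm2,\pm3,4$, the codeword $(2k,k)$ has $\mu=4,4,6,4$. Hence
$$(s_k,s_l)=\begin{cases}1&\text{if }k-l=\pm3,\\0&\text{for all other }k\neq l.\end{cases}\tag{4.1}$$

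**Lemma 4.2.** *Suppose that $J$ has type $D_7$ and that $Y(J)$ contains an $\tilde A_{15}$. Then $Y(J)$ is the complete graph on four vertices, with each edge divided into four edges. Its 22 nodes span $J^\perp\otimes\mathbb Q$.*

*Proof.* After changing the chosen section, $J$ consists of $\tau_1,\tau_3$ and the five nearest inner nodes. Then $Y(J)$ contains $C$ and the two paths
$$c_0-s_0-\tau_0-s_4-c_8,\qquad c_4-s_2-\tau_2-s_6-c_{12}.$$
By (4.1), these 22 nodes form the graph in the statement. The 19 roots in $C\cup\{\tau_0,\tau_2,s_0\}$ are independent, so they span $J^\perp\otimes\mathbb Q$.

Name the trivalent nodes $v_1,\dots,v_4$, and write the path between two of them as
$$v_i-a_{ij}-m_{ij}-a_{ji}-v_j\qquad(m_{ij}=m_{ji}).$$
Then Lemma 4.1 applies with
$$h=\tfrac{11}2\sum_i v_i+4\sum_{i\ne j} a_{ij}+\tfrac72\sum_{i<j} m_{ij}.\tag{4.2}$$
∎

**Lemma 4.3.** *Suppose that $J$ has type $A_7$ and that $Y(J)$ contains an $\tilde A_{15}$. Then $Y(J)$ consists of three disjoint octagons $O_1,O_2,O_3$ and six further edges, called bridges. Around each octagon, trivalent and bivalent nodes alternate. Any two octagons are joined by two bridges, whose ends are opposite nodes in each of the two octagons.*

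*Proof.* After changing the chosen section, $J$ consists of $\tau_3$ and the six inner nodes. By (4.1), the nodes $s_1,c_2,c_3,\dots,c_8,s_4$ form an $\tilde A_8$ in $Y(J)$. Let $f'$ be its null root. Then $\Delta_{f'}=3\tilde A_8$, and $J$ lies in one component. The glue code is invariant under cyclic permutations and surjects onto each factor. So we may assume that $J$ is the first component with the nodes $0$ and $1$ removed.

Let $p_i$ and $q_i$, $i\in\mathbb Z/9$, be the nodes of the other two components. The sections of $f'$ orthogonal to $J$ have codewords
$$(0,0,0),\quad(0,3,6),\quad(0,6,3),\quad(1,1,4),\quad(1,4,1),\quad(1,7,7).$$
All differences of distinct words in this list have $\mu=4$, so the six sections are mutually orthogonal.

Let $Y'$ consist of these sections and the nodes $p_i,q_i$. The two cycles span a space of dimension 17. The section $(0,0,0)$ raises the dimension to 18. The section $(1,1,4)$ raises it to 19, because the difference of these two sections has a non-zero component in the first $A_8$. Thus $Y'$ spans $J^\perp\otimes\mathbb Q$.

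In $Y'$, a bivalent node has two trivalent neighbours. A trivalent node has one trivalent and two bivalent neighbours. So Lemma 4.1 applies, with $h_y=2$ at trivalent nodes and $h_y=3/2$ at bivalent nodes. Hence $Y'=Y(J)$.

The trivalent nodes of the three octagons are, in cyclic order,
$$(p_0,q_0,q_7,p_7),\qquad(p_3,q_6,q_4,p_1),\qquad(p_6,q_3,q_1,p_4).$$
The bridges are $p_{3k}p_{3k+1}$ and $q_{3k}q_{3k+1}$ for $k=0,1,2$. They are placed as stated. ∎

*Proof of Theorem 1.5.* For $J$ of type $D_7$, the subdiagrams $\tilde A_{15}$ are the three quadrilaterals of the complete graph in Lemma 4.2. Every edge lies on two of them.

Let $J$ have type $A_7$. We count the induced cycles of length 16 in the graph of Lemma 4.3. A path in an octagon between trivalent nodes has even length, so such a cycle uses an even number of bridges. Let $j_{12},j_{13},j_{23}$ be the numbers of bridges it uses between the three pairs of octagons. A cycle leaves each octagon as often as it enters, so these three numbers have the same parity. Hence each is $0$ or $2$.

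A cycle with no bridge has length 8. One with two bridges has length $2+4+4=10$. One with six bridges has length $6+4+4+4=18$. So exactly four bridges are used, and one octagon, which we call the centre, meets all four.

The cycle then consists of these bridges, two opposite quarters of the centre, and one half of each other octagon. For each centre there are $2\cdot2\cdot2$ such cycles, all of length 16. Such a cycle is induced exactly when the midpoints of the two halves are not joined by a bridge. So either half determines the other, and there are four induced cycles for each centre.

An edge of an octagon lies on two of these cycles for each centre, hence on six in total. A bridge between $O_i$ and $O_j$ lies exactly on the eight cycles with centre $O_i$ or $O_j$. Both numbers are even. ∎

## 5. Proof of Theorem 1.2

We treat the two cases together. Let $(R_0,d)=(D_7,1)$ in case (1) and $(R_0,d)=(A_6,2)$ in case (2). Choose a subdiagram $\tilde A_{15}\sqcup\tilde D_9$ of $\Delta$. Inside $\tilde D_9$ choose subdiagrams $R_0\subset D_8$, and choose a node $r\in\tilde A_{15}$. Put
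$$R:=R_0\oplus\mathbb Zr,\qquad L:=R^\perp\subset M.$$

**Lemma 5.1.** *The lattice $R$ is primitive in $M$. We have $L\simeq L_{18}$ in case (1) and $L\simeq L_{19}$ in case (2). Every isometry of $L_{18}$ acts as $\pm1$ on its discriminant group.*

*Proof.* The discriminant form of $A_1\oplus D_7$ has orthogonal generators $u,v$ of orders $2,4$, with $q(u)=-\frac12$ and $q(v)=\frac14$ in $\mathbb Q/2\mathbb Z$. Its other values on non-zero elements are
$$q(-v)=\tfrac14,\qquad q(2v)=1,\qquad q(u+2v)=\tfrac12,\qquad q(u\pm v)=-\tfrac14 .$$
So the form has no non-zero isotropic element, and its only isometries are $\pm1$. The generators $u+2v,\ u+v$ show that $q\simeq-q$. Hence in case (1), $R$ is primitive and $L$ has the discriminant form of $L_{18}$.

In case (2), $R$ is primitive because $|\det R|=14$ is square-free. It also embeds in $E_8$, with complement $[-14]$. Hence $L$ has the discriminant form of $L_{19}$.

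An even indefinite lattice whose rank exceeds the number of generators of its discriminant group by at least two is determined by its signature and discriminant form [Ni80, Corollary 1.13.3]. The lemma follows. ∎

Let $S$ be a K3 surface with $\mathrm{NS}(S)\simeq L$.

**Lemma 5.2.** *We have $mr(S)=d$.*

*Proof.* Let $f\in L$ be primitive and isotropic, and put $N=f^\perp_M/\mathbb Zf$. Then $R$ embeds in $N$, with orthogonal complement $f_L^\perp/\mathbb Zf$. As $N$ has roots, $N_{rt}$ has rank 24. So the corank in Theorem 2.1 (2) equals $\ell(N_{rt},R)$.

By Lemma 2.2, this number is at most $d$ unless $N_{rt}$ has both a component of type $A$ and a component $D_8$ or $E_8$. The Niemeier root systems with a component $D_8$ or $E_8$ are $D_8^3$, $E_8^3$ and $D_{16}E_8$. None has a component of type $A$, so $mr(S)\le d$.

For the null root of the chosen $\tilde A_{15}\sqcup\tilde D_9$, we get $\ell(N_{rt},R)=1+(d-1)=d$. ∎

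Choose a subdiagram $e_0$ of type $A_2$ with $r\in e_0\subset\tilde A_{15}$. Let $F_0$ be the face defined by $D_8\sqcup e_0$. No root of $K_{F_0}$ is orthogonal to $R$, so $F_0$ lies in an open Weyl chamber $P$ of $L$. Form $\Gamma$ and $\Sigma$ for this chamber. By (3.1) and Lemma 2.2, every face in $P$ has codimension at most $d+1$, and $F_0$ attains this bound. Thus $\dim\Sigma=d+1$.

We define a function $z$ on the faces $F\subset P$ of codimension $d+1$. Choose a Conway chamber whose closure contains $F$. Let $\Delta$ now denote its diagram, and write $F=F_I$. If $I=I_1\sqcup e$, with $I_1$ of type $D_8$ and $e$ of type $A_2$, put
$$z(F):=\#\{C\subset Y(I_1)\mid C\text{ is of type }\tilde A_{15},\ e\subset C\}\pmod 2.$$
Otherwise put $z(F)=0$.

The count is finite by Theorem 1.5, since $I_1$ contains a $D_7$. It does not depend on the Conway chamber, because the Weyl group of $K_F$ permutes the possible chambers transitively. It is therefore $\Gamma$-invariant.

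**Lemma 5.3.** *We have $z(F_0)=1$.*

*Proof.* Let $J$ be the $D_7$ contained in the chosen $D_8$, and use the notation of Lemma 4.2. The additional node of $D_8$ is the inner node joined to $\tau_0$ and $\tau_2$. So $Y(D_8)\subset Y(J)\setminus\{\tau_0,\tau_2\}$. The only cycle in the latter graph is the chosen $\tilde A_{15}$. ∎

**Lemma 5.4.** *The function $z$ satisfies (3.2).*

*Proof.* Let $F'\subset P$ have codimension $d$. Choose a Conway chamber whose closure contains $F'$, with diagram $\Delta$, and write $F'=F_{I'}$. The faces of the next codimension in $\overline{F'}$ are the $F_I$ with $I=I'\cup\{x\}$ spherical.

Whenever such an $I$ has type $D_8+A_2$, the face $F_I$ lies in $P$. Indeed, $R_0$ lies in the component $D_8$, where it has no orthogonal root. So $r$ lies in the component $A_2$, and no root of $K_{F_I}$ is orthogonal to $R$.

We may assume that some $I$ of this type exists. The lattice spanned by $I'$ contains $R_0$. The seven-node subdiagrams of $D_8$ are
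$$D_7,\quad A_7,\quad A_1+D_6,\quad A_2+D_5,\quad A_3+D_4,\quad A_4+A_3,\quad A_5+2A_1,$$
and only the first two can span a lattice containing $R_0$. This leaves two cases.

*Case 1: $I'=I_1\sqcup\{y\}$, with $I_1$ of type $D_8$.* The sum in (3.2) counts the pairs $(C,x)$, where $C\subset Y(I_1)$ is an $\tilde A_{15}$ through $y$ and $x$ is a neighbour of $y$ on $C$. Each $C$ is counted twice.

*Case 2: $I'=J\sqcup e$, with $J$ of type $D_7$ or $A_7$ and $e$ of type $A_2$.* The sum counts the pairs $(C,x)$, where $C\subset Y(J)$ is an $\tilde A_{15}$ containing $e$, and $x$ is a node orthogonal to $C$ such that $J\cup\{x\}$ has type $D_8$.

For a given $C$, the nodes orthogonal to $C$ form a $\tilde D_9$ containing $J$. There is exactly one choice of $x$ in it. If $J$ has type $D_7$, it is the sixth inner node. If $J$ has type $A_7$, it is the second tip at the end where $J$ has a tip. So the sum is the number of subdiagrams $\tilde A_{15}$ of $Y(J)$ containing $e$. This is even by Theorem 1.5. ∎

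*Proof of Theorem 1.2.* By Lemmas 5.3 and 5.4 and Corollary 3.2, we have $\mathrm{vcd}(\mathrm{Aut}(S))=\mathrm{vcd}(\Gamma)=d+1$. Lemmas 5.1 and 5.2 give the remaining assertions. ∎

## 6. Explicit description of the group for $L_{18}$

In this section we prove Theorem 1.3 and Corollary 1.4. We return to the Conway chamber $D$ and the diagram $\Delta$ fixed at the start of Section 5. Let $J$ be the subdiagram of type $D_7$ chosen there, and put
$$Y:=Y(J),\qquad \Lambda:=J^\perp,\qquad Q:=\overline D\cap\mathbb H(\Lambda).$$
Thus $r\in Y$, and $L\simeq L_{18}$ is the complement of $r$ in $\Lambda$. We name the nodes of $Y$ as in Lemma 4.2.

The facets of $Q$ correspond to the nodes $x\notin J$ for which $J\cup\{x\}$ is spherical. Either $x\in Y$, or $J\cup\{x\}$ has type $D_8$ or $E_8$. In the last two cases we call $x$ a *$D$-node* or an *$E$-node*, and we put $Y_x:=Y(J\cup\{x\})$.

**Lemma 6.1** (cf. [VK78]). *There are three $D$-nodes. Their graphs $Y_x$ are connected, each has exactly one cycle, and these cycles are the three quadrilaterals of $Y$. There are twelve $E$-nodes, and their graphs $Y_x$ are trees.*

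*Proof.* The half sum of the positive roots of $D_7$ has coefficient $6$ at the end of the long arm and $\frac{21}2$ at the other two ends. The projection of $w$ to the span of $J$ is the negative of this half sum. So, with $h$ as in (4.2), we have $(x,h)=7$ for a $D$-node and $(x,h)=\frac{23}2$ for an $E$-node.

Count the neighbours of $x$ in $Y$ with multiplicities $(x,y)$. By (4.2), a $D$-node has two neighbours, both of the form $m_{ij}$. An $E$-node has one neighbour $m_{ij}$ and two of the form $a_{kl}$.

For each $i$, the diagram $\tilde E_6$ centred at $v_i$ is orthogonal to the opposite triangle $\tilde A_{11}$. They therefore have the same null root $f_i$. Subtracting the second expression for $f_i$ from the first gives four linear relations among the nodes of $Y$. In these relations:

- $m_{ij}$ has coefficient $1$ for the indices $i,j$ and $-1$ for the other two;
- $a_{ij}$ has coefficient $2$ for $i$, $0$ for $j$, and $-1$ for the other two.

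Pairing the relations with $x$ shows that its neighbours are
$$\{m_{ij},m_{kl}\}\ \text{ for a $D$-node},\qquad\{m_{ij},a_{ki},a_{lj}\}\ \text{ for an $E$-node},$$
where $\{i,j,k,l\}=\{1,2,3,4\}$. There are three patterns of the first kind and twelve of the second.

A pattern determines the projection of $x$ to $\Lambda^*$. It therefore determines the class of $x$ in $D_7^*/D_7$, and so the end of $J$ to which $x$ is joined. Thus each pattern occurs at most once.

To see that all occur, apply Lemma 2.4 to $f_i$. Here $\Delta_{f_i}=\tilde A_{11}\sqcup\tilde D_7\sqcup\tilde E_6$, and $J$ is $\tilde D_7$ with one tip removed. Three sections are joined to each tip. This gives three $D$-nodes, and six $E$-nodes with $(x,f_i)=1$. The latter must realize the six patterns containing some $m_{ij}$ with this $i$. Varying $i$ gives all twelve.

Finally, $Y_x$ is obtained from $Y$ by deleting the neighbours of $x$. For a $D$-node this cuts two opposite edges of the complete graph. For an $E$-node it cuts three edges whose complement is a spanning tree. ∎

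*Proof of Theorem 1.3.* For a node $x$ defining a facet of $Q$, let $\sigma_x$ be the reflection of $\Lambda\otimes\mathbb R$ in that facet. It is the restriction of an element of $W(M)$ preserving $\Lambda$. This is clear for $x\in Y$. Otherwise take the longest element of the Weyl group of $J\cup\{x\}$, which is $-1$ on $D_8$ or $E_8$ and the identity on the orthogonal complement.

Let $W'$ be the group generated by the $\sigma_x$. It preserves the arrangement induced on $\mathbb H(\Lambda)$ and contains the reflections in all facets of the chamber $Q$. Hence it acts simply transitively on the chambers of this arrangement, and it contains $W(\Lambda)$.

The group $W'$ has finite index in $\mathrm O^+(\Lambda)$. Indeed, the elements of $\mathrm O^+(\Lambda)$ acting trivially on $\Lambda^*/\Lambda$ extend to $M$ and so preserve the arrangement. The stabilizer of $Q$ is finite, because it permutes the spanning set $Y$.

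Let $Z$ be the stabilizer of $r$ in $W'$. It acts faithfully on $L$ as a finite index subgroup of $\mathrm O^+(L)$, and it contains $W(L)$. So $Z=W(L)\rtimes G$, where $G:=Z\cap\mathrm{Aut}(P)$. By Lemma 5.1 and Theorem 2.1, $\mathrm{Aut}(P)=\mathrm{Aut}(S)^*$. Thus $G$ has finite index in $\mathrm{Aut}(S)^*$. We compute $G$ from its action on $\Sigma$.

*Vertices.* An open face $F$ of $\mathbb H(L)$ is the interior of a facet of exactly one chamber $gQ$, $g\in W'$, on the positive side of $r$. Then $y=g^{-1}r$ belongs to $Y$, and we call it the *type* of $F$. Every $y\in Y$ occurs, since $Y$ is connected by simple edges. The group $Z$ acts simply transitively on the open faces of a given type. Hence $G$ acts freely on the vertices of $\Sigma$, and the orbits are indexed by the nodes of $Y$.

*Edges.* The edges at a vertex of type $y$ correspond to the spherical diagrams $J\cup\{y,x\}$ whose lattice has no root orthogonal to $J\cup\{y\}$. The types $D_7+2A_1$ and $D_9$ have such a root. So there are two kinds of edges.

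- The node $x=y'$ is a neighbour of $y$ in $Y$. The other end of the edge has type $y'$. It is obtained by replacing $g$ with $gu$, where $u\in\langle\sigma_y,\sigma_{y'}\rangle$ sends $y'$ to $y$.
- The node $x$ is a $D$-node or an $E$-node, and $y\in Y_x$. The edge is reversed by the involution $g\sigma_xg^{-1}\in G$. We denote its class modulo $G$ by $\lambda_{y,x}$.

*Two-cells.* By (3.1) and Lemma 2.2, these correspond to diagrams of type $D_8+A_2$ or $E_8+A_2$. Equivalently, they correspond to a $D$-node or $E$-node $x$ together with an edge $e=yy'$ of $Y_x$. Each is a square, and its boundary gives the relation $\lambda_{y,x}\,e=e\,\lambda_{y',x}$.

Since $\Sigma$ is simply connected and $G$ acts freely on its vertices, $G$ is the group of closed edge paths based at $v_4$ in the graph $Y$ with the loops $\lambda_{y,x}$ attached, modulo $\lambda_{y,x}^2=1$ and the square relations.

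Each $Y_x$ is connected and contains $v_4$. So the square relations reduce the loops belonging to $x$ to a single involution at $v_4$, and say exactly that it commutes with $\pi_1(Y_x,v_4)$. By Lemma 6.1, the twelve $E$-nodes give involutions $t_j$ subject to no further relation.

Take the three paths from $v_4$ to the other trivalent nodes as a spanning tree of the complete graph. Let $a,b,c$ be the free generators of $\pi_1(Y,v_4)$ given by the paths $v_2v_3$, $v_3v_1$, $v_1v_2$. The three quadrilaterals are then $ab$, $bc$, $ca$. The three $D$-nodes give involutions $s_1,s_2,s_3$ commuting with these elements respectively. This is the stated presentation.

We have $G=G_0*(\mathbb Z/2)^{*12}$, with $G_0=\langle a,b,c,s_1,s_2,s_3\rangle$. Attaching discs to $Y$ along its three quadrilaterals gives the boundary of a cube modulo the antipodal map, which is $\mathbb{RP}^2$. Hence $G_0$ is the orbifold fundamental group of $\mathbb{RP}^2$ minus three open discs, with the boundary circles as mirrors. The double of this surface is $B$.

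Let $G\to\mathbb Z/2$ be the homomorphism that kills $a,b,c$ and is non-trivial on every $s_i$ and $t_j$. Its kernel meets $G_0$ in $\pi_1(B)$. It is non-trivial on each of the thirteen free factors. By the Kurosh subgroup theorem, its kernel is $\pi_1(B)*F_{12}$. ∎

*Proof of Corollary 1.4.* The group $\pi_1(B)*F_{12}$ is hyperbolic and is not virtually free. So Picard number 18 occurs, by Theorem 1.3.

Suppose that $\rho(S)\ge19$ and that $\mathrm{Aut}(S)$ is hyperbolic. Elementary hyperbolic groups are virtually free, so we may assume that it is non-elementary. By [FOY25, Theorem 1.8], $\mathrm{NS}(S)$ is then one of
$$U\oplus D_9\oplus E_8,\qquad U\oplus A_2\oplus E_8^{\oplus2},\qquad U\oplus A_1^{\oplus2}\oplus E_8^{\oplus2}.$$
For the last two, $\mathrm{Aut}(S)$ is virtually free by Vinberg [Vi83, Theorems 3.3 and 2.4]. The first has the signature and discriminant form of $\Lambda=D_7^\perp$, so it is isomorphic to $\Lambda$. For $R=D_7$, the complex $\Sigma$ has dimension at most one by (3.1) and Lemma 2.2 (2). Thus $\Gamma$ acts properly and cocompactly on a tree, and is virtually free. ∎
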